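\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\len}{len}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Anderson polymer with long memory]{Anderson polymer in a Gaussian environment with long memory: exact growth of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partition function
$$
u(t):=\E^X\Bigl[e^{\int_0^t \mathrm{d}B^{X(s)}_s}\Bigr]
$$
of a simple random walk on $\Z^d$ with jump rate $\kappa$. The $B^x$ are independent copies of a centered Gaussian process with stationary increments and variance $\sigma^2(t)$. We assume only an upper bound on the spectral density, which allows every fractional Brownian motion as well as arbitrarily slow decay of correlations. Let $\fM(t):=\max_{1\le s\le t}s^{-1}\sigma(s)\sqrt{2d\log s}$.

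If $\fM$ is bounded, we prove that $\frac1t\log u(t)$ converges to a finite positive constant. If $\fM$ is unbounded, we prove that $\frac1t\log u(t)-\fM(t)$ converges to $-\kappa$. Both limits hold almost surely and in $\mathcal L^1$. The Lyapunov exponent is therefore finite if and only if $\sigma^2(t)=O(t^2/\log t)$.

For fractional Brownian motion with Hurst parameter $H\in[1/2,1)$, the exponent equals $\sqrt{d/(e(1-H))}$ up to an additive error bounded uniformly in $H$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the continuous-time simple symmetric random walk on $\Z^d$ with jump rate $\kappa>0$ and $X(0)=0$. Its law and expectation are $\mathrm P^X$ and $\E^X$, and $N_t$ counts its jumps up to time $t$. The environment, with law $\PP$ and expectation $\E$, consists of independent copies $\{B^x\}_{x\in\Z^d}$ of a continuous centered Gaussian process $B$ with stationary increments and $B_0=0$. We put $\sigma^2(t):=\E B_t^2$. The energy of a path and the \emph{partition function} of the Anderson polymer are
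$$
\cH_t(X):=\int_0^t\mathrm dB_s^{X(s)},\qquad u(t):=\E^X\bigl[e^{\cH_t(X)}\bigr],
$$
where the integral is the finite sum of the increments that the path collects between its jumps. After a time reversal, $u$ is the Feynman--Kac expression for the parabolic Anderson model with potential $\dot B$; see \cite{CM,KM}.

For Brownian motion, $\frac1t\log u(t)$ has a finite positive limit, the \emph{Lyapunov exponent} \cite{CM,CMS}. At the other extreme is the static potential $B_t=tB_1$ with $\sigma(1)=1$. There $\frac1t\log u(t)=\sqrt{2d\log t}-\kappa+o(1)$, by the work of G\"artner and Molchanov \cite{GM}.

The closest earlier work is that of Kalbasi, Mountford and Viens \cite{KMV} on fractional Brownian motion (fBm). They proved that the exponent exists in $(0,\infty]$ for every Hurst parameter $H$, and that it is finite for $H\le1/2$. For $H>1/2$ their upper bound is $\log u(t)=O(t\sqrt{\log t})$, the order of the static case. For general function-valued dynamic potentials, existence and positivity of the exponent are studied in \cite{GHM}. A sufficient mixing condition for its finiteness is given in \cite{EHM}, following the multiscale analysis of \cite{KS}.

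In this paper we determine exactly how much memory is compatible with exponential growth, and we find the growth rate, to within $o(1)$, beyond that threshold. Let $\mu$ be the spectral measure of $B$. It is the symmetric measure such that $\var\int g\,\mathrm dB=\int|\hat g|^2\mathrm d\mu$ for step functions $g$, where $\hat g(\omega)=\int e^{i\omega s}g(s)\mathrm ds$. We assume that $\mu\ne0$, that $\mu$ has a density $f$ on $\mathbb R\setminus\{0\}$, and that for some $G\ge1$ and $a\in(0,1]$
\begin{equation}\label{S}
\mu([-1,1])\le G,\qquad f(\omega)\le G\max\{|\omega|^{-1},|\omega|^{1-a}\}.\tag{S}
\end{equation}
An atom at the origin is allowed. The bound on $f$ near the origin is automatic if $f$ is non-increasing on $(0,1]$, so \eqref{S} imposes no decay of correlations. Define
$$
\fm(s):=\frac{\sigma(s)}{s}\sqrt{2d\log s},\qquad \fM(t):=\sup_{1\le s\le t}\fm(s).
$$

\begin{thm}\label{main}
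Assume \eqref{S}. The following limits, as $t\to\infty$, hold almost surely and in $\mathcal L^1$.\\
\textbf{I. }If $\fM(\infty)<\infty$, then $\frac1t\log u(t)$ converges to a deterministic $\lambda\in(0,\infty)$. Moreover $|\lambda-\fM(\infty)|\le C$, where $C$ depends only on $d,\kappa,G,a$.\\
\textbf{II. }If $\fM(\infty)=\infty$, then
$$
\frac1t\log u(t)-\fM(t)\longrightarrow-\kappa .
$$
In particular, the Lyapunov exponent is finite if and only if $\sigma^2(t)=O(t^2/\log t)$.
\end{thm}

No regular variation of $\sigma$ is needed, and the critical case $\sigma^2(t)\asymp t^2/\log t$ falls on the finite side. The criterion is false if \eqref{S} is simply dropped; see Section \ref{examples}. In the setting of \cite{KMV} we obtain the following.

\begin{thm}\label{fbm}
If $B$ is a fBm, the Lyapunov exponent $\lambda_H$ is finite for every $H\in(0,1)$, and
$$
\sup_{1/2\le H<1}\ \Bigl|\lambda_H-\sqrt{\frac{d}{e(1-H)}}\Bigr|<\infty .
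$$
\end{thm}

The lower bound comes from paths that move, once every $s$ units of time, to the best site within distance about $s$. The difficulty is to show that combining many time scales does not beat the best single one. Adding up the optimal gains of the separate scales loses the constant in part II and gives a divergent series in the critical case. We show instead that the high points near an optimal path are isolated. Once the path has chosen one, the finer scales offer it almost no further choice.

Decomposition into independent scales is a standard tool for strongly correlated Gaussian fields; see \cite{MS} for its use in percolation. The entropy inequality in Section \ref{decoupling} is taken from Russo and Zou \cite{RZ}. The constant $-\kappa$ arises from the single-peak mechanism of \cite{GM}.

The paper is arranged as follows.

Section \ref{prelim} introduces the frequency decomposition, and Section \ref{jumps} discards the paths with too many jumps.

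Section \ref{decoupling} shows that the coarse position of a path is almost independent of the high frequencies, however the path is chosen. Sections \ref{exclusion} and \ref{isolation} use this to prove that high points are isolated. Section \ref{lpp} deduces a sharp last-passage estimate.

Sections \ref{lower} and \ref{upper} bound $u$ from below and from above, and Section \ref{quenched} completes the proof of Theorem \ref{main}.

Section \ref{examples} contains the proof of Theorem \ref{fbm} and two further examples.

\section{Preliminaries}\label{prelim}

Constants $C,c>0$ depend only on $d,\kappa,G,a$, and $C_r$ may also depend on $r$. We write $|x|$ for the supremum norm and $|x|_1$ for the $\ell^1$ norm. We put $\Lambda(x,R):=\{y\in\Z^d:|y-x|\le R\}$ and $\chi(h):=\min\{h_+,1\}$.

\subsection{Concentration inequalities}
If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, of finite or infinite dimension, then \cite{L}
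\begin{equation}\label{gauss}
\E e^{\theta(F-\E F)}\le e^{\theta^2L^2/2}\qquad(\theta\in\mathbb R).
\end{equation}
For $F=\log\E^X[e^{\cH_t}\one_{\mathcal A}]$ one may take $L^2=\sup_{X\in\mathcal A}\var\cH_t(X)$.

If $\eta_j\in[0,\beta]$ are independent, the inequality $e^h\le1+2h$ on $[0,1]$ gives
\begin{equation}\label{chernoff}
\PP\Bigl(\sum_j\eta_j>w\Bigr)\le\exp\Bigl\{\beta^{-1}\Bigl(2\sum_j\E\eta_j-w\Bigr)\Bigr\}.
\end{equation}

\subsection{Frequency decomposition}
For $r\ge0$, take the part of the spectral representation of $B^x$ with frequencies $|\omega|\le e^{-r}$, and let $\xi_r(\cdot,x)$ be its time derivative. This is a smooth stationary Gaussian process with variance
$$
v_r:=\mu([-e^{-r},e^{-r}])\le G .
$$
Disjoint frequency bands are independent. By \eqref{S}, $v_r-v_{r'}\le2G(r'-r)$ for $r\le r'$. We write $v_\infty:=\lim_r v_r$ and
$$
\cH_t(X)=\int_0^t\xi_r(s,X(s))\,\mathrm ds+\cH_t^r(X),
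$$
so that $\cH^r$ is independent of $\xi_r$.

By \eqref{S}, the increments of $B$, of its high-frequency parts and of $\xi_0$ over a time $h\le1$ have variance at most $Ch^a$. The theorems of Dudley and Borell then give Gaussian tails for their oscillations on unit intervals. By the Borel--Cantelli lemma, there is an almost surely finite $\Xi$ such that for all integers $i\ge0$ and all $x$
\begin{equation}\label{osc}
\sup_{0\le h\le1}\bigl(|B^x_{i+h}-B^x_i|+|\xi_0(i+h,x)|\bigr)\le\Xi\sqrt{\log(2+i+|x|)} .
\end{equation}

\begin{lem}
For every path $X$, every $r\ge0$ and every integer $j\ge1$,
\begin{gather}
\var\cH_t(X)\le v_rt^2+Ce^{2r}(N_t+1),\label{var}\\
\E\sup_{t\le j}e^{\cH^r_t(X)}\le j\,e^{C_r(N_j+1)}.\label{high}
\end{gather}
\end{lem}
\begin{proof}
Let $g_x$ be the indicator of the set of times in $[0,t]$ spent at $x$. This set is a union of $n_x$ intervals, and $\sum_xn_x=N_t+1$. For $b>0$ we have $\|g_x(\cdot+1/b)-g_x\|_2^2\le2n_x/b$, so Plancherel's identity gives
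$$
\int_{b\le|\omega|\le2b}|\hat g_x(\omega)|^2\mathrm d\omega\le Cn_x/b .
$$
Use \eqref{S}, and sum over $x$ and over $b=2^le^{-r}$, $l\ge0$. This yields $\var\cH^r_t\le Ce^{2r}(N_t+1)$, and \eqref{var} follows.

For \eqref{high}, cut $[0,j]$ at the integers and at the jump times into at most $j+N_j$ pieces. On a piece starting at $\tau$, $\cH^r_t$ is at most $\cH^r_\tau$ plus an oscillation on a unit interval. Apply the Cauchy--Schwarz inequality on each piece and sum.
\end{proof}

In particular $\sigma(t)\le C(1+t)$ and $\fM(t)\le C\sqrt{\log t}$.

\section{Restricting the Number of Jumps}\label{jumps}

For $t>e$ put
$$
K:=\lceil\log t\rceil,\qquad n:=\lceil e^K\rceil,\qquad \widehat u(t):=\E^X\bigl[e^{\cH_t}\one_{\{N_t\le Kn\}}\bigr].
$$
Note that $t\le n\le4t$.

\begin{lem}\label{trunc}
Almost surely, $u(t)\le\widehat u(t)+1$ for all large $t$. Moreover $\var\log u(t)\le Ct^2$ for $t\ge1$.
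\end{lem}
\begin{proof}
If $K$ is large in terms of $\Xi$ and $N_t>Kn$, then by \eqref{osc}
$$
\int_0^t\xi_0(s,X(s))\,\mathrm ds\le\Xi n\sqrt{\log(2+n+N_t)}\le N_t .
$$
Hence $u(t)-\widehat u(t)\le\E^X[e^{2N_n-Kn}\sup_{s\le n}e^{\cH^0_s}]$. The right-hand side depends on $t$ only through $K$. By \eqref{high} its mean is at most $ne^{Cn-Kn}$, which is summable in $K$. This proves the first claim.

Let $\langle\cdot\rangle$ denote expectation under the polymer measure $e^{\cH_t}\mathrm{dP}^X/u(t)$. The Gaussian Poincar\'e inequality and \eqref{var} give
$$
\var\log u(t)\le\E\langle\var\cH_t(X)\rangle\le C(t^2+\E\langle N_t\rangle).
$$
By Jensen's inequality, $\E\log u(t)\ge0$ and $\langle N_t\rangle\le\log\E^Xe^{\cH_t+N_t}-\log u(t)$. Thus $\E\langle N_t\rangle\le\log\E\,\E^Xe^{\cH_t+N_t}\le Ct^2$.
\end{proof}

\section{Decoupling a Path from the High Frequencies}\label{decoupling}

The following set-up is in force in Sections \ref{decoupling}--\ref{lpp}. We fix an integer $K\ge2$, put $n=\lceil e^K\rceil$, and fix $M\ge M_0$ such that
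\begin{equation}\label{M}
2d\,r\,v_r\le M^2\qquad\text{for }0\le r\le K .
\end{equation}
Here $M_0=M_0(d,\kappa,G,a)$ is a large constant, and we use its size without further comment. Put
$$
\eps:=M^{-1/10},\qquad p_r:=r+M,\qquad R_r:=\lceil e^rp_r^{200}\rceil .
$$
At the integer times $0\le i<n$, let $S_r:=\xi_r$ for $r\le K$ and $S_r:=0$ for $r>K$. Accordingly, in these four sections $v_r$ is read as $0$ for $r>K$. Let $\cF_r:=\sigma(S_{r'}:r'\ge r)$ and $\E_r:=\E[\,\cdot\,|\cF_r]$.

A sequence $(x_i)_{0\le i<n}$ is \emph{admissible} if it takes values in $\Lambda(0,K^3n)$. Its length is $\len(x):=\sum_i|x_i-x_{i-1}|$. In these four sections $X$ denotes a random admissible sequence that may depend on the environment in any way, and
$$
A:=1+\E\len(X)/n .
$$
We write $\Q$ for probability and expectation when, in addition, the time $i$ is uniform and independent of everything else. We suppress $i$ from the notation. For example, $\Q[S_r(X)]=\frac1n\sum_i\E S_r(i,X_i)$.

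The \emph{coarse position} $Y^r$ is defined as follows. If $R_r\ge K^3n$, which is the case for $r\ge K$, then $Y^r\equiv0$. Otherwise $Y^r_0:=X_0$, and
$$
Y^r_i:=\begin{cases}Y^r_{i-1}&\text{if }|X_i-Y^r_{i-1}|\le R_r,\\ X_i&\text{otherwise.}\end{cases}
$$
In both cases $|X-Y^r|\le R_r$.

A family $\{\Phi(y)\}_{y\in\Z^d}$ is called \emph{$(s,L,J)$-regular} if there are at most $J$ scales $s_j\le s$ with the following property. Each $\Phi(y)$ is a Borel function of finitely many variables of the two types
$$
S_{s'}(x)\quad(s'\ge s)\qquad\text{and}\qquad S_{s_j}(x)-S_s(x),
$$
all taken at the current time, and it is $L$-Lipschitz for the supremum norm in the variables of the second type. In $(\E_s\Phi)(Y^r)$, the conditional expectation is computed for fixed $y$ and $Y^r$ is substituted afterwards.

\begin{lem}\label{dec}
Let $0\le s\le r$.\\
(a) If $\Phi$ is bounded and $(s,L,J)$-regular, then
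$$
\Q[\Phi(Y^r)]\le\Q[(\E_s\Phi)(Y^r)]+CAL\sqrt J\,p_r^{-98}.
$$
(b) Let $F$ be $(s,1,1)$-regular and $h,\pi>0$. If $\PP(F(y)>h\,|\,\cF_s)\le\pi$ almost surely for all $y$, then
$$
\Q(F(Y^r)>2h)\le\pi+CAh^{-1}p_r^{-98}.
$$
\end{lem}
\begin{proof}
Part (b) is part (a) for $\Phi=\chi(F/h-1)$. Part (a) is trivial if $Y^r\equiv0$. So write $Y=Y^r$, $R=R_r$, and assume $R<K^3n$. Then $r<K$.

We first bound the Shannon entropy of the sequence $Y$. Its non-zero increments have size greater than $R$, and their sizes add up to at most $\len(X)$. Give the increment $0$ the weight $1$, and an increment $z$ with $|z|>R$ the weight $|z|^{-d-1}$. The total weight is at most $1+C/R$. Compare the law of $Y$ with that of a walk having a uniform starting point and these normalized weights as step distribution. By non-negativity of relative entropy,
$$
\mathrm{Ent}(Y)\le CK+\frac{Cn}R+(d+1)\frac{\log R}R\,\E\len(X)\le CAn\frac{(\log R)^4}R .
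$$
The last step uses $R<K^3n$ and the monotonicity of $(\log R)^4/R$.

For a deterministic sequence $y$ put $W_y:=\frac1n\sum_i(\Phi-\E_s\Phi)(i,y_i)$. Given $\cF_s$, this is a centered function of the variables $(S_{s_j}-S_s)(i,x)$, with Euclidean Lipschitz constant $L/\sqrt n$. For fixed $j$ and $x$, these variables form a stationary sequence with spectral density at most $Ge^s$. Different sites are independent, so the whole covariance matrix has norm at most $CJe^r$. By \eqref{gauss}, $\E e^{\theta W_y}\le e^{\theta^2\tau^2/2}$ with $\tau^2=CL^2Je^r/n$.

Let $P$ be the mass function of $Y$. As in \cite{RZ}, Jensen's inequality gives
$$
\theta\,\E W_Y-\mathrm{Ent}(Y)=\E\log\bigl(P(Y)e^{\theta W_Y}\bigr)\le\log\sum_yP(y)\,\E e^{\theta W_y}\le\theta^2\tau^2/2 .
$$
Hence $\E W_Y\le\tau\sqrt{2\,\mathrm{Ent}(Y)}$. Since $\log R\le Cp_r$ and $A\ge1$, this is (a).
\end{proof}

\section{Exclusion Between Distant Scales}\label{exclusion}

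Here we show that two distant frequency bands are rarely both large near $X$. This controls the sum of all the low frequencies, however many bands there are.

\begin{prop}\label{excl}
There is a constant $C_1=C_1(d)$ with the following property. Let $r\ge M$ and $0<\theta\le1$, and let $m\ge C_1\theta^{-4}r$ be a power of two. Then
$$
\Q\Bigl(\#\{x\in\Lambda(X,e^r):|S_m(x)|>\theta M\}>C_1\theta^{-4}\Bigr)\le CAr^{-90}.
$$
\end{prop}
\begin{proof}
Put $b_0:=\lceil\log_2r\rceil$. For integers $b\ge b_0$ let
$$
\zeta_b:=S_{2^b}-S_{2^{b+1}},\qquad\ell_b:=\exp(2^b),\qquad R_{(b)}:=R_{2^{b+1}},\qquad Y_{(b)}:=Y^{2^{b+1}} .
$$
Then $\ell_{b+1}\le R_{(b)}\le\ell_{b+2}/3$. Call a site $x$ \emph{$(b,j)$-high} if $|\zeta_b(x)|>2^{-j}M$. Throughout, $j\ge j_0$, where $j_0=j_0(d)$ is a large integer.

\textbf{Step 1: }Let $b\ge b_0+3j$. Let $D_{b,j}(y)$ be the set of sites of $\Lambda(y,2R_{(b)})$ that are $(b',j)$-high for some $b'\ge b+4j$. This set is $\cF_{2^{b+1}}$-measurable. Consider two properties.
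\begin{itemize}
\item[(i)] The cube $\Lambda(X,\ell_{b-3j})$ contains fewer than $8^j$ sites that are $(b,j)$-high.
\item[(ii)] If $\#D_{b,j}(Y_{(b)})\le4j8^j$, then no $(b,j)$-high site lies within distance $2\ell_{b-3j}$ of $D_{b,j}(Y_{(b)})$.
\end{itemize}
Put $q:=2^{b-2j-2}$ and $h:=2^{-j-1}M$. By \eqref{M}, $\PP(|\zeta_b(x)|>h)\le2e^{-q}$. Since $q\ge2^{j-2}$ and $\log\ell_{b-3j}=2^{2-j}q$, for large $j_0$ we have
$$
4j8^j(5\ell_{b-3j})^d\cdot2e^{-q}\le e^{-q/2}.
$$

For (i), take the $8^j$-th largest value of $|\zeta_b|$ on $\Lambda(z,\ell_{b-3j})$, or zero if the cube has too few sites. Let $F(y)$ be the maximum of this quantity over $z\in\Lambda(y,R_{(b)})$. The sites are independent and $\log\ell_{b+2}=16\cdot4^jq$, so
$$
\PP(F(y)>h)\le\ell_{b+2}^{\,d}\,e^{-8^jq/2}\le e^{-q/2}.
$$
For (ii), let $F(y)$ be the maximum of $|\zeta_b|$ over the $2\ell_{b-3j}$-neighborhood of $D_{b,j}(y)$ if $1\le\#D_{b,j}(y)\le4j8^j$, and zero otherwise.

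In both cases $F$ is $(2^{b+1},1,1)$-regular and $\PP(F(y)>h\,|\,\cF_{2^{b+1}})\le e^{-q/2}$. We apply Lemma \ref{dec}(b), and recall that $j\le b/3$. It follows that (i) and (ii) hold for all pairs $(b,j)$ under consideration, outside an event of $\Q$-probability at most
$$
C\sum_{b\ge b_0}b\,\bigl(\exp(-2^{b/3-3})+A\,2^{-97b}\bigr)\le CAr^{-90}.
$$
From now on we work outside this event.

\textbf{Step 2: }Fix $j$. For integers $k\ge b_0$ let
$$
W_k:=\{b\ge k+3j:\ \Lambda(X,\ell_k)\text{ contains a $(b,j)$-high site}\}.
$$
We claim that any two elements of $W_k$ differ by less than $4j$. For large $k$ the set is empty, so we use downward induction on $k$.

Suppose that $b,b'\in W_k$ and $b'\ge b+4j$. We have
$$
\Lambda(X,\ell_k)\subset\Lambda(Y_{(b)},2R_{(b)})\subset\Lambda(X,\ell_{b+2}).
$$
So every band contributing to $D_{b,j}(Y_{(b)})$ belongs to $W_{b+2}$. By the induction hypothesis there are at most $4j$ such bands, and by (i) each contributes fewer than $8^j$ sites. Thus (ii) applies. But $\Lambda(X,\ell_k)$ contains a $(b',j)$-high site, which lies in $D_{b,j}(Y_{(b)})$, and it also contains a $(b,j)$-high site. Their distance is at most $2\ell_k\le2\ell_{b-3j}$, a contradiction.

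\textbf{Step 3: }By Step 2 with $k=b_0$, for every $j\ge j_0$ a site of $\Lambda(X,\ell_{b_0})$ is $(b,j)$-high for at most $7j$ values of $b\ge b_0$.

Now let $j\ge j_0$ be minimal with $14(j+2)2^{-j}\le\theta$. Then $4j8^j\le C_1\theta^{-4}$ for a suitable $C_1$, and so $b_1:=\log_2m\ge b_0+3j$. By Step 2 and (i), at most $4j8^j$ sites of $\Lambda(X,\ell_{b_0})$ are $(b,j)$-high for some $b\ge b_1$. At each of the other sites,
$$
|S_m(x)|\le\sum_{b\ge b_1}|\zeta_b(x)|\le\sum_{l\ge j}7(l+1)2^{-l}M=14(j+2)2^{-j}M\le\theta M .
$$
Since $\ell_{b_0}\ge e^r$, the proof is complete.
\end{proof}

\section{Isolation of High Points}\label{isolation}

Put $I_s:=M^2/(2v_s)\in(0,\infty]$. This is non-decreasing in $s$, and by \eqref{M} we have $I_s\ge\max\{ds,M^2/(2G)\}$. Consequently
\begin{equation}\label{I}
I_s\ge ds,\qquad I_s\ge cp_s,\qquad\eps I_s/M\ge c\,p_s^{2/5}.
\end{equation}
A centered Gaussian variable $g$ of variance at most $v_s$ satisfies
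\begin{equation}\label{tail}
\PP(g>M+h)\le\exp\{-I_s(1+2h/M)\}\qquad(h>-M/2).
\end{equation}
Let $\nu:=1+\lceil16C_1\rceil$, a number that depends only on $d$.

\begin{prop}\label{isol}
For $0\le r\le K$,
$$
\Q\Bigl(\#\{x\in\Lambda(X,12R_r):S_r(x)>M+3\eps\}>\nu\Bigr)\le CAp_r^{-29}.
$$
\end{prop}
\begin{proof}
Write $p=p_r$, $R=R_r$ and $\rho:=p^{-50}$. Let $m\in[p^{10},2p^{10})$ and $m'\in[p^2,2p^2)$ be powers of two. Let $\mathcal U:=\{r,r+1,\dots\}\cap[r,m)$, and put $s^+:=\min\{s+1,m\}$ and $Z_s:=S_s-S_m$.

For $z\in R\Z^d$, let $Z^{(2)}(z)$ be the second largest value of $Z_r$ on $\Lambda(z,13R)$. Set
$$
\phi(z):=\chi\bigl((Z^{(2)}(z)-M-\eps)/\eps\bigr),\qquad\phi_s(z):=\E_s\phi(z)\quad(s\in\mathcal U\cup\{m\}).
$$
Then $\phi_s(z)$ is a function of $Z_s$ on $\Lambda(z,13R)$, and it is $\eps^{-1}$-Lipschitz for the supremum norm.

\textbf{Step 1: }We show that $\phi_m=\E\phi\le\rho$ and that
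\begin{equation}\label{rare}
\PP(\phi_s(z)>\rho)\le\exp\{-d(s-r)-p^{1/3}\}\qquad(s\in\mathcal U).
\end{equation}
For $x\in\Lambda(z,13R)$ let $q_x:=\PP(Z_r(x)>M+\eps\,|\,\cF_s)$. These variables are independent. By \eqref{I} and \eqref{tail},
$$
\E\phi\le\sum_x\E q_x\le(27R)^de^{-dr-cp^{2/5}}\le\rho/4 .
$$
For $\phi$ to be positive, $Z_r$ must exceed $M+\eps$ at two sites. So if at most one $q_x$ exceeds $\rho^2$, then $\phi_s\le\sum_xq_x\one_{\{q_x\le\rho^2\}}$. With $\pi:=\PP(q_x>\rho^2)$, inequality \eqref{chernoff} therefore gives
$$
\PP(\phi_s>\rho)\le(27R)^{2d}\pi^2+e^{-1/(2\rho)} .
$$
Since $s\le2p^{10}$, it suffices to prove that
\begin{equation}\label{pi}
\pi\le\exp\{-d(s+r)/2-cp^{2/5}\}.
\end{equation}
Let $w:=v_r-v_s$ and $h:=\sqrt{200\,w\log p}$. The Gaussian tail bound for $S_r-S_s$ shows that $q_x>\rho^2$ implies $Z_s(x)>M+\eps-h$.

If $h\le\eps/2$, then \eqref{I} and \eqref{tail} give $\pi\le e^{-ds-cp^{2/5}}$, which implies \eqref{pi}.

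Suppose that $h>\eps/2$. Then $\eps^2/(800\log p)<w\le v_r\le CM^2/p$, which forces $p\le M^3$. With $\alpha:=M^{-1/4}$ it follows that $w\ge\alpha G\ge\alpha v_r$, and hence $I_r\le(1-\alpha)I_s$. Also $h\le C\sqrt{\log M}\le\alpha M/8$. By \eqref{tail},
$$
\pi\le e^{-(1-\alpha/4)I_s}\le\exp\{-(I_s+I_r)/2-\alpha I_s/4\}.
$$
Since $\alpha I_s\ge cM^{7/4}\ge cp^{2/5}$, this again gives \eqref{pi}.

\textbf{Step 2: }Let $z(X)$ be a point of $R\Z^d$ nearest to $X$. We show that
\begin{equation}\label{pair}
\Q[\phi(z(X))]\le CAp^{-29}.
\end{equation}
We decompose $\phi$, in a Lipschitz way, according to the largest scale at which $\phi_s$ passes the level $\rho$. Put
$$
\chi_s:=\chi\Bigl(\rho^{-1}\max_{s'\in\mathcal U\cup\{m\},\ s'\ge s}\phi_{s'}-1\Bigr),\qquad\eta_s:=\phi\,(\chi_s-\chi_{s^+})\in[0,1].
$$
We have $\chi_m=0$, and $\chi_r=1$ whenever $\phi\ge2\rho$. Thus $\phi\le2\rho+\sum_{s\in\mathcal U}\eta_s$. If $\eta_s>0$, then $\phi_s>\rho$ and $\phi_{s^+}<2\rho$. Hence
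\begin{equation}\label{eta}
\E_{s^+}\eta_s\le2\rho,\qquad\E\eta_s\le\PP(\phi_s>\rho).
\end{equation}
Define
$$
\Psi_s(y):=\max_{z\in R\Z^d\cap\Lambda(y,2R_{s^+})}\eta_s(z),\qquad
\Psi'_s(y):=\max_{y'\in\Lambda(y,2R_m)}\E_{s^+}\Psi_s(y').
$$
Both are $p^{51}$-Lipschitz functions of at most $2p^{10}$ fields $Z_{s'}$. In particular $\Psi'_s$ is independent of $\cF_m$. We apply Lemma \ref{dec}(a), first at scale $s^+$ and then at scale $m$. As $|Y^{s^+}-Y^m|\le2R_m$, we get
$$
\begin{aligned}
\Q[\eta_s(z(X))]\le\Q[\Psi_s(Y^{s^+})]&\le\Q[\Psi'_s(Y^m)]+CAp^{-42}\\
&\le\sup_y\E\Psi'_s(y)+CAp^{-42}.
\end{aligned}
$$

Now $\E_{s^+}\Psi_s(y')\le\sum_z\E_{s^+}\eta_s(z)$, where the sum has at most $p^Ce^{d(s-r)}$ terms. By \eqref{rare} and \eqref{eta}, each term is at most $2\rho$ and the mean of the sum is at most $\rho$. The terms split into $27^d$ families within which the cubes $\Lambda(z,13R)$ are disjoint. Each family is independent, so \eqref{chernoff} gives
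$$
\PP\bigl(\E_{s^+}\Psi_s(y')>p^{11}\rho\bigr)\le Ce^{-cp^{11}}.
$$
Since $\log R_m\le Cp^{10}$, a union bound over $y'$ yields $\E\Psi'_s(y)\le2p^{11}\rho=2p^{-39}$. Summing over $s\in\mathcal U$ proves \eqref{pair}.

\textbf{Step 3: }It remains to restore $S_m$. Outside an event of $\Q$-probability at most $CAp^{-29}$, the following four statements hold.
\begin{itemize}
\item[(a)] At most one site of $\Lambda(X,12R)$ has $S_r-S_m>M+2\eps$.
\item[(b)] At most $16C_1$ sites of $\Lambda(X,12R)$ have $S_{m'}>M/2$.
\item[(c)] The set $D(Y^{m'})$ has at most $p^5$ elements, where
$$D(y):=\{x\in\Lambda(y,2R_{m'}):S_m(x)>\eps\}.$$
\item[(d)] $S_r-S_{m'}\le M/2$ on $D(Y^{m'})$.
\end{itemize}
Indeed, (a) follows from \eqref{pair}. Statements (b) and (c) follow from Proposition \ref{excl}, with its parameters $(r,\theta,m)$ equal to $(2p,1/2,m')$ and $(2m',\eps/M,m)$ respectively. For (d), let $F(y):=\max_{D(y)}(S_r-S_{m'})$ if $1\le\#D(y)\le p^5$, and $F(y):=0$ otherwise. Then $\PP(F(y)>M/4\,|\,\cF_{m'})\le p^5e^{-I_r/16}$, and Lemma \ref{dec}(b) applies.

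Let $x\in\Lambda(X,12R)$ satisfy $S_r(x)>M+3\eps$. If $x$ is not the exceptional site of (a), then $S_m(x)>\eps$, so $x\in D(Y^{m'})$. By (d), $x$ is then one of the sites counted in (b). Hence there are at most $\nu$ such $x$.
\end{proof}

\section{A Last-Passage Estimate}\label{lpp}

We now add the frequencies one thin band at a time. Only $\nu$ sites near $X$ are above the level $M+3\eps$, so the squared excess grows at most $\nu$ times as fast as the variance.

\begin{prop}\label{key}
Let $k\in\{0,\dots,K\}$ and $\delta:=v_k-v_K$. Then
$$
\E\max_{x\ \mathrm{admissible}}\frac1n\Bigl[\sum_{i=0}^{n-1}\bigl(\xi_k(i,x_i)-M\bigr)_+-\len(x)\Bigr]\le5\eps+C\sqrt\delta .
$$
\end{prop}
\begin{proof}
Let $X$ be a maximizer.

\textbf{Step 1: }Choose a non-decreasing function $\psi:\mathbb R\to[0,2M^2]$ with $2$-Lipschitz derivative such that $\psi(M+4\eps+h)=h_+^2$ for $h\le M$. We show that
\begin{equation}\label{psi}
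\Q[\psi(S_k(X))]\le\nu\delta+CAM^{-20}.
\end{equation}
For integers $l$ let $\Lambda_l:=\Lambda(Y^l,3R_l)$. Since $2R_{l-1}\le R_l\le3R_{l-1}$,
$$
X\in\Lambda_{l-1}\subset\Lambda_l\subset\Lambda(X,12R_r)\qquad(l-1\le r\le l).
$$
Let $V_{l,r}$ be the sum of the $\nu$ largest values of $\psi(S_r(x))$, $x\in\Lambda_l$.

Fix $k<l\le K$ and write $p=p_l$. Divide $[l-1,l]$ into $\lceil p^3\rceil$ equal intervals, and let $[r,r']$ be one of them. Let $D(y)$ be the set $\{x\in\Lambda(y,3R_l):S_{r'}(x)>M+3\eps\}$ if this set has at most $\nu$ elements, and the empty set otherwise. Put
$$
\Phi(y):=\sum_{x\in D(y)}\bigl[\psi(S_r(x))-\psi(S_{r'}(x))\bigr].
$$
This family is $(r',CM,1)$-regular, and Taylor's formula gives $\E_{r'}\Phi\le\nu(v_r-v_{r'})$.

Since $v_r-v_{r'}\le2Gp^{-3}$, Lemma \ref{dec}(b) yields
$$
\Q\Bigl(\max_{\Lambda_l}(S_r-S_{r'})>\eps\Bigr)\le(7R_l)^de^{-c\eps^2p^3}+CA\eps^{-1}p^{-98}.
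$$
Combine this with Proposition \ref{isol} at scale $r'$. Outside an event of $\Q$-probability $CAp^{-29}$, both $\psi(S_r)$ and $\psi(S_{r'})$ vanish on $\Lambda_l\setminus D(Y^l)$, and then $V_{l,r}-V_{l,r'}=\Phi(Y^l)$. Both sides of this identity are always bounded by $CM^2$ in absolute value. By Lemma \ref{dec}(a),
$$
\Q[V_{l,r}]\le\Q[V_{l,r'}]+\nu(v_r-v_{r'})+CAM^2p^{-29}.
$$
Sum over the intervals and over $l$, using $V_{l-1,l-1}\le V_{l,l-1}$. We obtain
$$
\Q[\psi(S_k(X))]\le\Q[V_{k,k}]\le\Q[V_{K,K}]+\nu\delta+CAM^{-23}.
$$
As $Y^K\equiv0$, \eqref{I} and \eqref{tail} give
$$
\Q[V_{K,K}]\le CM^2(7R_K)^d\exp\{-dK-cp_K^{2/5}\}\le M^{-20}.
$$
This proves \eqref{psi}.

\textbf{Step 2: }Write $S=S_k(X)$. Step 1 did not use the choice of $X$, and \eqref{M} remains true when $M$ is increased. So \eqref{psi} also holds, for the same $X$, with any $M'\ge M$ in place of $M$. By Markov's inequality,
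$$
\Q(S>2M')\le4(M')^{-2}\bigl(\nu\delta+CA(M')^{-20}\bigr).
$$
Integrating over $M'\ge M$ gives $\Q[(S-2M)_+]\le C\delta/M+CAM^{-21}$. Now
$$
(S-M)_+\le4\eps+\sqrt{\psi(S)}+(S-2M)_+ ,
$$
and $\delta\le G$. Hence $\Q[(S-M)_+]\le4\eps+C\sqrt\delta+CAM^{-10}$. The expectation in the proposition equals $\Q[(S-M)_+]-(A-1)$. Since $CM^{-10}\le\eps\le1$, it is at most $5\eps+C\sqrt\delta$.
\end{proof}

\section{Lower Bound}\label{lower}

From now on $X$ is again a continuous-time path. Let $z(s,t)$ be the partition function on $[s,t]$ of the walk started from $0$ at time $s$, restricted to the event $X(t)=0$. By the Markov property, for $T\ge1$ and $J=\lfloor t/T\rfloor$,
\begin{equation}\label{blocks}
\log u(t)\ge\sum_{i=0}^{J-1}\log z(iT,(i+1)T)+B^0_t-B^0_{JT}-\kappa T .
\end{equation}

\begin{lem}\label{block}
There are constants $C$ and $T_0$ such that for $T\ge T_0$ the variable
$$
\mathcal D_T:=\Bigl(\fm(T)-\kappa-C(\log T)^{-1/4}-\frac1T\log z(0,T)\Bigr)_+
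$$
satisfies $\E\mathcal D_T\le1/T$.
\end{lem}
\begin{proof}
Put $\ell:=T/\log T$ and $\eta:=(\log T)^{-1/4}$. For $|x|\le\ell$, let $\mathcal A_x$ be the following event. The walk follows a fixed shortest route to $x$, making one jump in each of the first $|x|_1$ unit intervals. It waits there, and returns in the same manner during the last $|x|_1$ unit intervals of $[0,T]$. Then
$$
\mathrm P^X(\mathcal A_x)=e^{-\kappa T}(\kappa/2d)^{2|x|_1}\ge e^{-\kappa T-C\ell}.
$$
By \eqref{var}, the centered Gaussian variable $\Delta_x:=\E^X[\cH_T|\mathcal A_x]-B_T^x$ has variance at most $C\ell^2$. Jensen's inequality gives
$$
\log z(0,T)\ge-\kappa T-C\ell+\max_{|x|\le\ell}B_T^x-\max_{|x|\le\ell}|\Delta_x| .
$$
A standard Gaussian variable exceeds $\sqrt{2d\log T}-\eta$ with probability at least $c\,T^{-d}e^{\eta\sqrt{2d\log T}}/\sqrt{\log T}$. So for large $T$, by independence of the sites,
$$
\PP\Bigl(\max_{|x|\le\ell}B^x_T<\sigma(T)\bigl(\sqrt{2d\log T}-\eta\bigr)\Bigr)\le\exp\bigl\{-e^{(\log T)^{1/4}}\bigr\}.
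$$
Also $\PP(\max_x|\Delta_x|>\eta T)\le CT^d\exp\{-c(\log T)^{3/2}\}$. Thus $\PP(\mathcal D_T>0)\le T^{-4}$ for suitable $C$ and $T_0$. Finally $\log z(0,T)\ge B^0_T-\kappa T$, so $\E\mathcal D_T^2\le C\log T$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thm}\label{lowerthm}
If $\fM(\infty)=\infty$, then almost surely
$$
\liminf_{t\to\infty}\Bigl(\frac1t\log u(t)-\fM(t)\Bigr)\ge-\kappa .
$$
\end{thm}
\begin{proof}
Let $\mathcal D_T^{(i)}$ be $\mathcal D_T$ shifted in time by $iT$. This is a stationary sequence, so the maximal ergodic inequality, which does not require ergodicity, gives
$$
\PP\Bigl(\sup_{J\ge1}\frac1J\sum_{i<J}\mathcal D_T^{(i)}>T^{-1/2}\Bigr)\le T^{1/2}\E\mathcal D_T\le T^{-1/2}.
$$
Almost surely, this event occurs for only finitely many powers of two $T$.

Let $s\le t$ satisfy $\fm(s)=\fM(t)$. Then $s\to\infty$ as $t\to\infty$. Let $T$ be a power of two in $[s/(2\log s),s/\log s]$. Subadditivity of $\sigma$ gives $\sigma(s)\le(s/T)\sigma(T)+CT$. Since $\sqrt{\log s}-\sqrt{\log T}\to0$, it follows that $\fm(T)\ge\fM(t)-o(1)$. Now \eqref{blocks} and \eqref{osc} yield
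$$
\log u(t)\ge JT\bigl(\fM(t)-\kappa-o(1)\bigr)-O(T\sqrt{\log t}).
$$
The claim follows because $t-JT\le T\le t/\log t$ and $\fM(t)\le C\sqrt{\log t}$.
\end{proof}

\section{Upper Bound}\label{upper}

Let $K=\lceil\log t\rceil$ and $n$ be as in Section \ref{jumps}, and put $\overline M_K:=\max\{\fM(e^{K-1}),M_0\}$.

\begin{thm}\label{upperthm}
For every integer $k\ge0$, almost surely, for all large $t$,
$$
\frac1t\log u(t)\le\overline M_K-\kappa+C\sqrt{v_k-v_\infty}+C_k\overline M_K^{\,-1/10}.
$$
\end{thm}
\begin{proof}
\textbf{Step 1: }We check \eqref{M} for $M:=\overline M_K+\overline M_K^{\,-1/2}$. Let $r\le K$. There is nothing to prove if $2drG\le\overline M_K^{\,2}$. Otherwise $r\ge c\overline M_K^{\,2}$ is large, and $s:=e^r/r\le e^{K-1}$. We have
$$
\frac{\sigma^2(s)}{s^2}=\int\Bigl(\frac{\sin(s\omega/2)}{s\omega/2}\Bigr)^2\mu(\mathrm d\omega)\ge(1-r^{-2})\,v_r .
$$
Therefore $\sqrt{2drv_r}\le\fm(s)+Cr^{-1/2}\log r\le M$.

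\textbf{Step 2: }For $K\ge k$ and $y\in\Z^d$ let
$$
\mathcal E(y):=\sup_X\frac1n\Bigl[\int_0^n\bigl(\xi_k(s,X(s))-M\bigr)_+\mathrm ds-N_n\Bigr]\ge0,
$$
where the supremum is over the paths that start at $y$ and make at most $Kn$ jumps. The variables $\mathcal E(3jKn\,\mathbf e_1)$, $0\le j<K^2/4$, are independent and identically distributed, and all the paths involved stay in $\Lambda(0,K^3n)$.

Write $s=i+h$ with $h\in[0,1)$. By stationarity, Proposition \ref{key} applies for each $h$. Integrating over $h$, we find that the maximum of these variables has mean at most
$$
\beta:=5M^{-1/10}+C\sqrt{v_k-v_\infty}.
$$
So the maximum is at most $2\beta$ with probability at least $1/2$. By independence, $\PP(\mathcal E(0)>2\beta)\le3K^{-2}$, which is summable in $K$.

The edges of $\Z^d$ split into $2d$ perfect matchings, according to their direction and the parity of the corresponding coordinate. Contracting the edges of one matching gives a copy of $\Z^d$ and does not increase the number of jumps of a path. The field $(\xi_k(s,x)+\xi_k(s,y))/\sqrt2$, indexed by the edges $\{x,y\}$ of the matching, has the same law as $\xi_k$. So the estimate above holds for these $2d$ fields too. Put
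$$
E(s,x):=(\xi_k(s,x)-M)_++\sum_{y\sim x}\Bigl(\frac{\xi_k(s,x)+\xi_k(s,y)}{\sqrt2}-M\Bigr)_+ .
$$
A path on $[0,t]$ can be continued to $[0,n]$ without jumps. Thus almost surely, for all large $t$ and all paths from the origin with $N_t\le Kn$,
\begin{equation}\label{excess}
\int_0^tE(s,X(s))\,\mathrm ds\le(2d+1)(2\beta n+N_t).
\end{equation}

\textbf{Step 3: }Let $D_s$ be the set of sites $x$ such that $\xi_k(s,x)>0.9M$ and $\xi_k(s,y)\le0.9M$ for all $y\sim x$. No two sites of $D_s$ are neighbors. With $b:=M/10$ we have
$$
\xi_k(s,x)\le M-b\,\one_{\{x\notin D_s\}}+E(s,x).
$$
This is clear if $x\in D_s$ or $\xi_k(s,x)\le0.9M$. In the remaining case, one of the edge terms in $E$ is at least $(0.9\sqrt2-1)M\ge b$.

Let $j:=\lceil t\rceil$. Forbidding jumps in $(t,j]$ costs a factor at most $e^\kappa$. So \eqref{excess} gives
\begin{equation}\label{W}
\widehat u(t)\le e^{Mt+C\beta t+\kappa+b}\,W_{K,j},
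\end{equation}
where
$$
W_{K,j}:=\E^X\Bigl[\sup_{s\le j}e^{\cH^k_s}\,\exp\Bigl\{(2d+1)N_j-b\int_0^j\one_{\{X(s)\notin D_s\}}\mathrm ds\Bigr\}\one_{\{N_j\le Kn\}}\Bigr].
$$
Now $\cH^k$ is independent of $\xi_k$. By \eqref{high}, the Feynman--Kac formula and the Cauchy--Schwarz inequality,
$$
\E[W_{K,j}\,|\,\xi_k]\le j\,e^{C_k}(2Kn+1)^{d/2}\|g_j\|_{\ell^2}.
$$
Here $g$ solves
$$
\partial_sg_s=(\gamma P-\kappa-b\one_{D_s^c})g_s,\qquad g_0=\one_{\{0\}},
$$
with $\gamma:=\kappa e^{C_k+2d+1}$ and $P$ the transition operator of the discrete-time walk.

Split a function $g\in\ell^2$ into its restrictions $g'$ to $D_s$ and $g''$ to $D_s^c$. Since $\langle g',Pg'\rangle=0$,
$$
\langle g,(\gamma P-b\one_{D_s^c})g\rangle\le2\gamma\|g'\|\,\|g''\|-(b-\gamma)\|g''\|^2 .
$$
If $b\ge2\gamma$, this is at most $2\gamma^2b^{-1}\|g\|^2$. If $b<2\gamma$, the same bound on the left-hand side follows from $\|P\|\le1$. Hence $\|g_j\|_{\ell^2}\le\exp\{(-\kappa+2\gamma^2/b)j\}$.

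Each $j$ occurs with at most two values of $K$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
$$
W_{K,j}\le j^{d+4}\exp\{(-\kappa+20\gamma^2/M)j\}
$$
for all large $t$. Insert this in \eqref{W}, and use Lemma \ref{trunc} together with $\kappa\le M\le C\sqrt K$. The theorem follows.
\end{proof}

\section{Quenched Limits}\label{quenched}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trunc}, $\frac1t\log u(t)$ has bounded variance. If it converges almost surely after a deterministic centering, the centered variables are therefore bounded in $\mathcal L^2$ for large $t$, and they converge in $\mathcal L^1$ as well. So only the almost sure limits need proof.

Part II follows from Theorems \ref{lowerthm} and \ref{upperthm}. Indeed, $\overline M_K\to\infty$ and $\overline M_K\le\fM(t)$ for large $t$, and we may let $k\to\infty$ after $t\to\infty$.

We turn to part I. Below, $C'$ may depend on $\fM(\infty)$. Step 1 of the proof of Theorem \ref{upperthm} shows that $v_r\le C'/r$ for all $r>0$.

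\textbf{Step 1: }Define
$$
\lambda:=\sup_{T\ge1}\frac1T\,\E\log z(0,T).
$$
By Jensen's inequality $\E\log z(0,T)\ge\log\mathrm P^X(X(T)=0)=o(T)$, so $\lambda\ge0$.

Since $v_\infty=0$, the measure $\mu$ is absolutely continuous. By the Riemann--Lebesgue lemma, the increments of the environment are mixing in time. Birkhoff's theorem, \eqref{blocks} and \eqref{osc} give
$$
\liminf_{t\to\infty}\frac1t\log u(t)\ge\lambda\qquad\text{almost surely.}
$$
Theorem \ref{upperthm} with $k=0$ now yields $\lambda\le\fM(\infty)+C$. Lemma \ref{block}, together with $\fm\le C$ on $[1,T_0]$, yields $\lambda\ge\fM(\infty)-C$.

\textbf{Step 2: }We prove that $\limsup_t\frac1t\log u(t)\le\lambda$. In the critical case, a union bound over all the endpoints would cost a multiple of $t$, so we first reduce their number.

Fix $\delta\in(0,1/4)$ and put $T_j:=(1+\delta)^j$. Let $t\in(T_{j-2},T_{j-1}]$ with $j$ large, and write $T=T_j$. Then $\delta T/2\le T-t\le2\delta T$. The paths contributing to $\widehat u(t)$ end in $\Lambda(0,CT\log T)$. Choose a subset $\mathcal G_j$ of this cube, with at most $(C\delta^{-1}\log T)^d$ points, such that every $x$ in the cube is within $\ell^1$ distance $\delta T/4$ of some $y(x)\in\mathcal G_j$.

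Extend a path that ends at $x$ as follows. It waits until time $\lceil t\rceil$, then follows a fixed shortest route to $y(x)$ with one jump per unit interval, and then waits until time $T$. This has probability at least $e^{-C\delta T}$. By \eqref{osc}, the energy collected on $[t,\lceil t\rceil]$ is $O(\sqrt{\log T})$.

Average the energy collected on $[\lceil t\rceil,T]$ over the jump times. The result is a centered Gaussian variable. By \eqref{var} with $e^{2r}=T^{1/4}$, its variance is at most $C'\delta^2T^2/\log T$. There are at most $T^{d+2}$ pairs $(x,\lceil t\rceil)$. So almost surely, for large $j$, all these variables are at least $-C'\delta T$. Jensen's inequality and the Markov property now give
$$
\widehat u(t)\le e^{C'\delta T}\sum_{y\in\mathcal G_j}\widehat z_T(y),\qquad
\widehat z_T(y):=\E^X\bigl[e^{\cH_T}\one_{\{X(T)=y,\ N_T\le T^{3/2}\}}\bigr].
$$

The partition functions from $0$ to $y$ on $[0,T]$ and from $y$ to $0$ on $[T,2T]$ have the same law, and their product is at most $z(0,2T)$. Hence $\E\log\widehat z_T(y)\le\lambda T$. By \eqref{var} with the same $r$, the paths in $\widehat z_T(y)$ satisfy $\var\cH_T\le C'T^2/\log T$. So \eqref{gauss} gives
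$$
\PP\Bigl(\max_{y\in\mathcal G_j}\log\widehat z_T(y)>(\lambda+\delta)T\Bigr)\le(C\delta^{-1}\log T)^d\,T^{-\delta^2/C'},
$$
which is summable in $j$. By Lemma \ref{trunc}, almost surely
$$
\limsup_{t\to\infty}\frac1t\log u(t)\le(1+\delta)^2(\lambda+C'\delta).
$$
Here $C'$ does not depend on $\delta$, so we may let $\delta\to0$.

\textbf{Step 3: }It remains to show that $\lambda>0$. As in \cite{GHM}, the tool is Jensen's inequality. Conditioning on the positions of the walk at integer times gives, for integers $j\ge1$,
$$
\E\log u(j)\ge j\sum_x\mathrm P^X(X(1)=x)\ \E\log\E^X[e^{\cH_1}\,|\,X(1)=x].
$$
Each term is non-negative, again by Jensen's inequality. For $x=0$ the inequality is strict. Indeed, consider a path that spends a time $h>0$ at one neighbor of the origin and then returns. Its energy differs from that of the constant path by a Gaussian variable of variance $2\sigma^2(h)$. This variance is positive, because $\mu$ is non-zero and absolutely continuous. Convergence in $\mathcal L^1$ now gives $\lambda>0$.
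\end{proof}

\section{Fractional and Other Environments}\label{examples}

\begin{proof}[Proof of Theorem \ref{fbm}]
For fBm we have $\sigma(t)=t^H$ and $f(\omega)=c_H|\omega|^{1-2H}$, where
$$
c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\le1-H .
$$
Thus $\mu([-1,1])=c_H/(1-H)\le1$, and \eqref{S} holds with $G=1$ and $a=\min\{2H,1\}$. These values do not depend on $H\in[1/2,1)$. The function $\fm(s)=s^{H-1}\sqrt{2d\log s}$ is largest at $\log s=1/(2-2H)$, where it equals $\sqrt{d/(e(1-H))}$. Apply part I of Theorem \ref{main}.
\end{proof}

\subsection{Logarithmic memory}
For $\beta>0$ let
$$
\mu(\mathrm d\omega)=\frac\beta2\,|\omega|^{-1}\bigl(\log(e/|\omega|)\bigr)^{-1-\beta}\one_{\{|\omega|\le1\}}\,\mathrm d\omega .
$$
Then \eqref{S} holds, $v_r=(1+r)^{-\beta}$, and $\sigma^2(t)=t^2(\log t)^{-\beta}(1+O(1/\log t))$. By Theorem \ref{main}, the Lyapunov exponent is finite exactly when $\beta\ge1$. For $\beta<1$, almost surely
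$$
\frac1t\log u(t)=\sqrt{2d}\,(\log t)^{(1-\beta)/2}-\kappa+o(1).
$$

\subsection{A spectral assumption is needed}
Let $B_t=g\sin t+g'(1-\cos t)$, with $g,g'$ independent standard Gaussian variables. The increments are stationary and $\sigma\le2$, so $\fM$ is bounded. However, $\mu$ has atoms at $\pm1$, and \eqref{S} fails.

For every $b>0$ there are almost surely neighbors $x,y$ with $g_x>b$ and $|g'_x|,|g_y|,|g'_y|<1$. Consider the paths that reach these sites by time $2\pi$ and then behave as follows. They sit at $x$ while $\cos s\ge1/2$, sit at $y$ while $\cos s\le0$, and jump exactly once in each remaining interval. In each period this costs a probability factor of at least $e^{-C}$ and collects an energy of at least $b-C$. Since $b$ is arbitrary, $\frac1t\log u(t)\to\infty$ almost surely. So the criterion of Theorem \ref{main} does not extend to all Gaussian processes with stationary increments.

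\end{document}
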